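# Existence and uniqueness of discrete cyclic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which discrete circle congruences are cyclic, and in how many ways. The flat connection that characterizes cyclicity exists precisely when the circles can be oriented so that an explicit condition, in general a single angle sum, holds on each face. No non-degeneracy is needed for this. For a regular congruence with $M\times N$ faces, existence is a non-local property that can be decided in $O(MN)$ steps. There are at most $2^{M+N}$ flat connections, and we find all extremal congruences. Finally, we classify the regular congruences with more than one flat connection: they are built from discrete curved flats in the space of circles, whose orthogonal surfaces satisfy the discrete Guichard equation.

## 1. Introduction

A smooth circle congruence is *cyclic*, in the terminology of Ribaucour [15], if its circles are the orthogonal trajectories of a family of surfaces. These surfaces are integral surfaces of a plane field, so they are unique and their existence is a local matter. Generically it is expressed by the orthogonality of two focal spheres through each circle [7].

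Hertrich-Jeromin and Szewieczek [13] discretized this notion by means of discrete orthogonal systems [3, 4] and discrete channel surfaces [12]. Their main result [13, Thm 17] states that a *non-degenerate* discrete circle congruence is cyclic if and only if there is a flat connection of inversions that exchange adjacent circles. In general there are two such inversions on every edge, so this leaves exponentially many candidates. It is also observed in [13, Fig 2] that several candidates can be flat.

Our first aim is to settle the question of existence. We remove the non-degeneracy hypothesis (Prop 5) and replace flatness by an explicit condition on the circles (Thm 7). Under a mild regularity assumption we then describe the set of all flat connections. This yields a decision procedure in linear time and the sharp bound $2^{M+N}$, together with its case of equality (Thm 11). Unlike in the smooth theory, cyclicity cannot be detected on pieces of bounded size (Thm 12).

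Our second aim is to explain the failure of uniqueness, which turns out to be a form of integrability. A regular congruence has two flat connections that differ on every edge if and only if it is a discrete curved flat (Thm 14). Every other instance of non-uniqueness arises by moving a curved flat with a net of inversions (Thm 15). To our knowledge, these questions have not been answered since [13].

Several ingredients have precedents. Frames of orthogonal nets generated by inversions, and the pencil formed by the four mirrors of a face, appear in [3]. Discrete normal congruences of lines are treated in [4], related quadrilaterals of lines in [16], and an angle condition at vertices, for a different notion of normal congruence, in [8]. Curved flats were introduced in [9]. For their relation to smooth cyclic systems and Guichard surfaces see [2, 10, 11]; a discrete study of that relation was announced in [13]. Our Lax pair is an instance of the skew parallelogram systems of [14], and Spin-valued Lax pairs for circular nets occur in [6].

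Section 2 collects facts on inversions. Section 3 deals with existence, Section 4 with the set of all flat connections, and Section 5 with the classification and the orthogonal surfaces.

## 2. Preliminaries

We write $\mathbb R^{4,2}=\mathbb R^{4,1}\oplus\mathbb R\mathfrak p$, where $\mathfrak p$ is the point sphere complex and $\langle\mathfrak p,\mathfrak p\rangle=-1$. Points are null lines in $\mathbb R^{4,1}$. A unit vector $s\in\mathbb R^{4,1}$ represents an oriented sphere, with Lie coordinates $s+\mathfrak p$. Contact elements are null 2-planes in $\mathbb R^{4,2}$.

A circle $\Gamma$ is given by the $(2,1)$-plane $\gamma\subset\mathbb R^{4,1}$ spanned by its points. Equivalently, it is given by the Euclidean plane $E=\gamma^\perp\subset\mathbb R^{4,1}$ of the spheres that contain it. An *orientation* of $\Gamma$ is a unit bivector $\xi\in\Lambda^2E$.

The *inversion* with non-null *mirror* $a\in\mathbb R^{4,1}$ is
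$$\sigma_a(v)=v-2\frac{\langle v,a\rangle}{\langle a,a\rangle}a .$$
These are the M-Lie inversions of [13]. They fix $\mathfrak p$, so we mostly regard them as maps of $\mathbb R^{4,1}$.

**Fact 1.** (i) If $a,b$ are independent, then $\sigma_a\sigma_b-\mathrm{id}$ has image $\operatorname{span}\{a,b\}$.

(ii) An isometry of determinant $1$ that fixes a hyperplane pointwise is the identity.

*Proof.* For (i), write the map as $\sigma_a(\sigma_b-\sigma_a)$ and use that $\langle\cdot,a\rangle$ and $\langle\cdot,b\rangle$ are independent. For (ii), a non-trivial isometry of the form $v\mapsto v+\phi(v)w$ satisfies $2\langle\cdot,w\rangle=-\langle w,w\rangle\phi$. Hence it is $\sigma_w$, which has determinant $-1$. ∎

**Convention.** The domain is $\mathcal V=\{0,\dots,M\}\times\{0,\dots,N\}$ with $M,N\ge1$. The vertices of a face are labelled $1,2,3,4$ in cyclic order. In a *circle congruence* $i\mapsto\Gamma_i$, adjacent circles are assumed to be distinct and cospherical. The latter is necessary for cyclicity [13, Cor 13].

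Thus each edge $(ij)$ has a *focal sphere*, a unit vector $k_{ij}=k_{ji}$ that spans $E_i\cap E_j$. For oriented circles we define unit vectors $s_{ij},s_{ji}\perp k_{ij}$ by
$$\xi_i=k_{ij}\wedge s_{ij},\qquad \xi_j=k_{ij}\wedge s_{ji},$$
and we set
$$c_{ij}=\langle s_{ij},s_{ji}\rangle,\qquad P_{ij}=\operatorname{span}\{s_{ij},s_{ji}\}.$$
The number $|c_{ij}|$ is the inversive distance of the two circles. They *touch* if it equals $1$.

**Fact 2.** An inversion $\sigma_{ij}$ that maps $\xi_i$ to $\xi_j$ exists if and only if $c_{ij}\ne1$. It is unique, and its mirror $a_{ij}=s_{ij}-s_{ji}$ satisfies
$$E_i\cap a_{ij}^\perp=\mathbb Rk_{ij},\qquad a_{ij}\notin E_i.$$
If the circles do not touch, exactly one further inversion $\sigma'_{ij}$ exchanges them. It maps $\xi_i$ to $-\xi_j$, and $\sigma'_{ij}\sigma_{ij}$ is $-\mathrm{id}$ on $P_{ij}$ and $\mathrm{id}$ on $P_{ij}^\perp$.

*Proof.* If $\sigma_aE_i=E_j$, then $a\notin E_i$, and $E_i\cap a^\perp$ is a pointwise fixed line, hence equal to $\mathbb Rk_{ij}$. Therefore $\sigma_as_{ij}=\pm s_{ji}$ and $a\parallel s_{ij}\mp s_{ji}$. These two vectors are orthogonal and have squares $2\mp2c_{ij}$. Each of them that is non-null gives an inversion as claimed. ∎

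**Definition 3.** A *connection* for $\Gamma$ assigns to each edge an inversion $\sigma_{ij}=\sigma_{ji}$ that exchanges $\Gamma_i$ and $\Gamma_j$. It is *flat* on a face if the holonomy $H=\sigma_{41}\sigma_{34}\sigma_{23}\sigma_{12}$ is the identity. An orientation $i\mapsto\xi_i$ is *admissible* if $c_{ij}\neq1$ on all edges. It is *flat* if, in addition, the connection given by Fact 2 is flat.

A flat connection transports an initial orientation consistently. Hence *flat connections correspond bijectively to pairs $\pm\xi$ of flat orientations.*

Let $W$ denote the span of the four mirrors of a face. The holonomy fixes $W^\perp$ pointwise, and $H-\mathrm{id}$ takes values in $W$.

**Lemma 4.** An admissible orientation is flat on a face if and only if $\dim W\le2$.

*Proof.* Suppose that $\sigma_{23}\sigma_{12}=\sigma_{34}\sigma_{41}$. By Fact 1(i), either both pairs of mirrors span the same plane, or each pair spans a line. Hence $\dim W\le2$.

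Conversely, let $\dim W\le 2$. The holonomy restricts to a rotation of $E_1$. If this rotation were non-trivial, then $E_1\subset W$, so $a_{12}\in E_1$, contrary to Fact 2. Thus $H$ fixes $E_1+W^\perp$ pointwise. This space has codimension at most one because $E_1\not\perp a_{12}$, and Fact 1(ii) applies. ∎

## 3. Existence of discrete cyclic systems

### 3.1. Cyclic systems and flat connections

We recall the definitions of [13, §3]. A *discrete Legendre map* is a net of contact elements in which neighbours share a sphere, the curvature sphere of the edge. A *discrete triply orthogonal system* on $\mathcal V\times I$, with $I\subset\mathbb Z$ an interval, is a circular net with three mutually orthogonal contact elements at each point, such that neighbours of the same family share a sphere.

Such a system is *cyclic* if the coordinate surfaces that contain the $I$-direction are channel surfaces along it. That is, each strip $(ij)\times I$ has a splitting $\mathbb R^{4,2}=D\oplus D^\perp$ into $(2,1)$-planes, where $D$ contains the curvature spheres of the transversal edges and $D^\perp$ those of the $I$-edges.

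A congruence $\Gamma$ is *cyclic* if it is orthogonal to the surfaces $\mathcal V\times\{\lambda\}$ of a cyclic system. It is understood that adjacent points are distinct and that each circle carries at least three distinct points of the system.

The next proof follows the outline of [13, Thm 17]. The pencil of mirrors takes over the role of the non-degeneracy hypothesis.

**Proposition 5.** A circle congruence is cyclic if and only if it has a flat connection.

*Proof.* Take a cyclic system with points $p_{i\lambda}$, and consider a strip $(ij)\times I$. Each contact element of the strip is spanned by one sphere in $D$ and one in $D^\perp$. Hence the curvature spheres along its two $I$-lines are constant. They contain distinct points, so they have the form $r_i+\mathfrak p$ and $r_j+\mathfrak p$.

These two spheres differ, because adjacent contact elements do. As $D^\perp$ is Lorentzian, $a=r_i-r_j$ is non-null. The inversion $\sigma_a$ fixes $D$ pointwise and exchanges the two spheres. It therefore exchanges $p_{i\lambda}$ with $p_{j\lambda}$ for all $\lambda$, and so $\Gamma_i$ with $\Gamma_j$. Moreover, $a\in p_{i\lambda}\oplus p_{j\lambda}$.

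On a face, $W$ thus lies in the span of the four concircular points of each level $\lambda$. If $\dim W=3$, all these spans equal $W$, and we get $\gamma_1=W=\gamma_2$. Hence $\dim W\le2$.

The isometry $H$ preserves three null lines of $\gamma_1$, so $H|_{\gamma_1}=\pm\mathrm{id}$. The sign is positive, as $H-\mathrm{id}$ has rank at most two. Since $\gamma_1\not\perp a_{12}$, Fact 1(ii) gives $H=\mathrm{id}$.

Conversely, take a flat connection. Choose parallel orthonormal sections $r^1,r^2$ of $E$ and pairwise independent parallel null sections $p_\lambda$ of $\gamma$. We require that none of them is anywhere orthogonal to an adjacent mirror; this excludes finitely many initial directions.

Choose also parallel unit sections $t_\lambda\perp p_\lambda$ of $\gamma$. Since $\gamma$ contains a unit vector orthogonal to $p_\lambda$ and $p_{\lambda+1}$, their signs can be chosen successively so that consecutive contact elements $\operatorname{span}\{p_\lambda,t_\lambda+\mathfrak p\}$ meet. Now consider
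$$\operatorname{span}\{p_\lambda,r^1+\mathfrak p\},\qquad \operatorname{span}\{p_\lambda,r^2+\mathfrak p\},\qquad \operatorname{span}\{p_\lambda,t_\lambda+\mathfrak p\}.$$
Any contact element meets its image under an inversion. The points of a face lie in $\mathbb Rp_\lambda+W$ or in $\operatorname{span}\{p_\lambda,p_{\lambda+1},a_{ij}\}$, so they are concircular by Lemma 4. Thus we have a triply orthogonal system.

Finally, for $r\in\{r^1,r^2\}$ put
$$D=\{\langle r_i,a_{ij}\rangle v-\langle v,a_{ij}\rangle(r_i+\mathfrak p)\mid v\in\gamma_i\}.$$
This space is homothetic to $\gamma_i$ and contains the transversal curvature spheres of the strip. It is orthogonal to $a_{ij}$ and $r_i+\mathfrak p$, hence also to $r_j+\mathfrak p$. So the system is cyclic. ∎

**Remark 6.** In [13, Rem 18], parallel lines over a non-circular planar net are proposed as a counterexample in the degenerate case. The holonomy of the reflections in the bisecting planes does fix each line pointwise. On a non-circular face, however, the four planes do not form a pencil, so the holonomy is a non-trivial rotation about the line. That connection is flat on $\gamma$ only.

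### 3.2. An explicit criterion

We call a face *spherical* if its four circles lie on one sphere $k$. In that case we write $\xi_i=k\wedge s_i$ with $s_i\perp k$.

On any face, the *focal angle* $\theta_i$ is the angle from $k_{i-1,i}$ to $k_{i,i+1}$ in the oriented plane $E_i$. Reversing $\xi_i$ changes its sign. Reversing a focal sphere changes two angles by $\pi$, so the sum of the four angles is well defined modulo $2\pi$.

**Theorem 7.** An admissible orientation is flat on a non-spherical face if and only if
$$\theta_1+\theta_2+\theta_3+\theta_4\equiv0\pmod{2\pi}.\tag{1}$$
It is flat on a spherical face if and only if $s_1,\dots,s_4$ lie in an affine plane. Hence a circle congruence is cyclic if and only if it has an admissible orientation with these properties.

*Proof.* The spherical case is Lemma 4. In general, $\sigma_{ij}\colon E_i\to E_j$ preserves orientation and fixes $k_{ij}$. Following $k_{41}$ around the face, we see that $H|_{E_1}$ is the rotation by $-\sum\theta_i$. So (1) is necessary.

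Suppose that $H|_{E_1}=\mathrm{id}$ on a non-spherical face. We label the face so that $k_{41}\nparallel k_{12}$. The four increments of a vector $v\in E_1$, transported around the face, add up to zero:
$$b_1(v)a_{12}+b_2(v)a_{23}+b_3(v)a_{34}+b_4(v)a_{41}=0 .$$
Here the $b_i$ are linear forms on $E_1$. By Fact 2 and $Hv=v$, the kernels of $b_1$ and $b_4$ are $\mathbb Rk_{12}$ and $\mathbb Rk_{41}$. Hence $v\mapsto(b_i(v))_i$ is injective, and the mirrors satisfy two independent linear relations. Lemma 4 now gives flatness.

The last assertion follows from Proposition 5. ∎

For a fine congruence with angles near $\pi/2$, condition (1) says that the focal spheres are orthogonal on average.

In [13, Thm 21], cyclicity is derived from three generic orthogonal surfaces. For cospherical neighbours and non-spherical faces, one surface is enough.

**Corollary 8.** Suppose that no face of $\Gamma$ is spherical. Let $f$ be an orthogonal discrete Legendre map whose points $p_i$ form a circular net, with $p_i\notin\Gamma_j$ for adjacent $i,j$. Then $f$ is parallel for exactly one flat connection. In particular, $\Gamma$ is cyclic.

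*Proof.* The curvature sphere $t+\mathfrak p$ of an edge $(ij)$ satisfies $t\in\gamma_i\cap\gamma_j$. The $(2,1)$-plane $\{k_{ij},t\}^\perp$ contains $p_i,p_j,s_{ij},s_{ji}$. Let $n$ be a unit vector in it that is orthogonal to $p_i$ and $p_j$. With suitable signs,
$$s_{ij}=n+w_i,\qquad s_{ji}=n+w_j,\qquad w_i\in p_i,\quad w_j\in p_j .$$
Here $w_i\ne0$, since otherwise $p_j\in\Gamma_i$; likewise $w_j\neq0$. The inversion with mirror $w_i-w_j$ exchanges the circles and the contact elements. The other possible mirror does not lie in $p_i\oplus p_j$, so it does not exchange the points.

On a face, the holonomy of this connection preserves $p_1$. It induces an isometry of determinant $1$ on the 3-space $p_1^\perp/p_1$. It also fixes $(p_1+\dots+p_4)^\perp$ pointwise, and this space has dimension at least two and injects into the quotient. So the induced map is the identity.

The invariant plane $E_1$ injects into the quotient as well. Hence $H|_{E_1}=\mathrm{id}$, and the proof of Theorem 7 gives $H=\mathrm{id}$. ∎

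## 4. The set of all flat connections

**Definition 9.** A circle congruence is *regular* if the four circles of each face are distinct and do not belong to one pencil. Here circles belong to a pencil if they lie on a sphere $k$ and their vectors $s_i$ span a plane.

The circles of a pencil have a 1-parameter family of common orthogonal spheres. Hence every congruence that is non-degenerate in the sense of [13], and has four distinct circles on each face, is regular.

**Lemma 10.** Consider a face of a regular congruence.

(i) Two flat connections differ on no edge, on two opposite edges, or on all four edges.

(ii) If they differ exactly on $(12)$ and $(34)$, then $\sigma_{23}=\sigma_{41}$.

(iii) Every admissible orientation with $\sigma_{23}=\sigma_{41}$ is flat and has $c_{12}=c_{34}$.

*Proof.* For a flat connection, $W\ne P_{ij}$ on each edge. Otherwise all four inversions would fix $k_{ij}$ and preserve $P_{ij}$, and the circles would belong to a pencil. With Lemma 4 this gives
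$$W\cap P_{ij}=\mathbb Ra_{ij}.\tag{2}$$

(i) Up to a common sign, two orientations differ at no more than two vertices. We only have to exclude that two flat orientations differ at a single vertex, say $4$.

In that case $\sigma_{34}\sigma_{41}=\sigma'_{34}\sigma'_{41}$, so $P_{34}=P_{41}$ by Fact 2. Then (2) yields $\sigma_{34}=\sigma_{41}$. Hence $\Gamma_3=\Gamma_1$, a contradiction.

(ii) We have $\sigma_{23}=\sigma_{12}\sigma_{41}\sigma_{34}=\sigma'_{12}\sigma_{41}\sigma'_{34}$, so $P_{12}=\sigma_{41}P_{34}$ by Fact 2. Since $\sigma_{41}$ preserves $W$, (2) gives $a_{12}\parallel\sigma_{41}a_{34}$. Thus $\sigma_{12}=\sigma_{41}\sigma_{34}\sigma_{41}$, and therefore $\sigma_{23}=\sigma_{41}$.

(iii) The inversion $\sigma_{41}$ maps $(\xi_1,\xi_2)$ to $(\xi_4,\xi_3)$. Hence $c_{12}=c_{34}$ and $\sigma_{34}=\sigma_{41}\sigma_{12}\sigma_{41}$, which gives $H=\mathrm{id}$. ∎

A *ribbon* is the set of all edges that join two consecutive columns, or two consecutive rows, of $\mathcal V$. There are $M+N$ ribbons. We index each face by its upper right vertex $(x,y)$.

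**Theorem 11.** Let $\Gamma$ be regular. There are sets $R_{xy}\subset\{\pm1\}^2$, obtained from Theorem 7, such that the flat connections of $\Gamma$ correspond bijectively to the solutions $(\mu,\nu)\in\{\pm1\}^M\times\{\pm1\}^N$ of
$$(\mu_x,\nu_y)\in R_{xy}\qquad(1\le x\le M,\ 1\le y\le N).\tag{3}$$
Moreover:

(i) Cyclicity can be decided, and a flat connection found, in $O(MN)$ steps. Here a test of one oriented face counts as one step.

(ii) Any two flat connections differ on a union of ribbons. The edgewise majority of any three flat connections is flat.

(iii) There are at most $2^{M+N}$ flat connections. Equality holds if and only if $E_{(x,y)}=\operatorname{span}\{u_x,v_y\}$ for spheres $u_x,v_y$ such that, for all $x,y$,
$$\langle u_x,v_y\rangle=0,\qquad |\langle u_{x-1},u_x\rangle|\ne1,\qquad |\langle v_{y-1},v_y\rangle|\ne1.\tag{4}$$

*Proof.* Fix a reference orientation and describe all others by signs $\epsilon\colon\mathcal V\to\{\pm1\}$. Test the sixteen sign patterns of each face by Theorem 7. If some face has no flat pattern, take all $R_{xy}$ to be empty.

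Otherwise, by Lemma 10(i), all flat patterns of a given face have the same product. We run through the faces in lexicographic order and reverse the reference orientation at the upper right vertex when necessary. This makes all these products equal to $+1$.

For signs with product $+1$ on all faces,
$$\mu_x=\epsilon_{x-1,y}\,\epsilon_{x,y}\quad\text{and}\quad\nu_y=\epsilon_{x,y-1}\,\epsilon_{x,y}$$
are independent of $y$ and of $x$, respectively. They may be prescribed freely and determine $\epsilon$ up to sign. Flatness on the face $(x,y)$ depends only on $(\mu_x,\nu_y)$. This defines $R_{xy}$ and proves (3).

(i) Each pair excluded by (3) is a Boolean clause with two literals, and there are at most $4MN$ such clauses. Systems of this kind are decided and solved in linear time [1].

(ii) Each variable selects the inversions along one ribbon. Among three solutions, at least two agree with the majority at $\mu_x$, and at least two agree with it at $\nu_y$. So one of them agrees with it at both, and the majority satisfies (3).

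(iii) The bound is clear from (3). If (4) holds, the orientation $u_x\wedge v_y$ has mirrors $u_x-u_{x-1}$ and $v_y-v_{y-1}$, so it is flat by Lemma 4. The sign choices for the $u_x$ and $v_y$ give $2^{M+N}$ connections.

Conversely, suppose that equality holds, and fix a flat orientation. Reversing any two circles of a face then keeps that face flat. In particular, adjacent circles do not touch.

On a spherical face there would be a non-trivial relation $\sum b_is_i=0$ with $\sum b_i=0$. By regularity, it is the only linear relation up to scale. Reversing two circles then gives $b_i+b_j=0$ for all $i\ne j$, which forces $b=0$. So no face is spherical.

Now (1) gives $\theta_i+\theta_j\in\pi\mathbb Z$ for all $i\ne j$. Hence, modulo $\pi$, the four angles are all $0$ or all $\pi/2$. The first case would make the face spherical.

At each vertex, the focal spheres of the horizontal edges are therefore orthogonal to those of the vertical edges. Consequently they are constant, up to sign, along rows and columns, respectively. Calling them $v_y$ and $u_x$, we obtain (4). ∎

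The bound is attained, for instance, when the $u_x$ are planes through an axis and the $v_y$ are spheres centred on that axis.

The conditions (3) couple faces that lie far apart. The next result shows that this coupling cannot be avoided.

**Theorem 12.** For all $M,N\ge2$ there is a regular congruence that is not cyclic, although its restriction to every proper subrectangle is cyclic.

*Proof.* Take spheres $u_x$ and $v_y$ as in (4), in two orthogonal Euclidean planes of $\mathbb R^{4,1}$, with
$$u_0\perp u_1,\qquad u_M\perp u_{M-1},\qquad v_0\perp v_1,\qquad v_N\perp v_{N-1}.$$
With the reference orientation $u_x\wedge v_y$, the flat patterns of a face are exactly those with product $+1$.

For a sign $\delta$, replace the oriented circle at $(0,0)$ by $k\wedge l$, where
$$k=\tfrac1{\sqrt2}(u_0+v_1),\qquad l=\tfrac1{\sqrt2}(v_0+\delta u_1).$$
The corner face now has the independent focal spheres $k,l,u_1,v_1$, so it is regular and not spherical. All vectors lie in a Euclidean 4-space, so every orientation is admissible. The angle sum is
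$$\tfrac\pi2(\epsilon_{00}-\epsilon_{10}+\epsilon_{11}-\epsilon_{01})+\tfrac\pi4(\delta\epsilon_{10}+\epsilon_{01}).$$
The first term is a multiple of $\pi$, and the second is $0$ or $\pm\pi/2$. Hence (1) holds if and only if the four signs have product $+1$ and $\epsilon_{10}\epsilon_{01}=-\delta$. In terms of (3), this reads $\mu_1\nu_1=-\delta$.

Modify the other three corners in the same way, counting indices from the respective corner. With suitable signs $\delta$, the system (3) becomes
$$\mu_1\nu_1=\mu_M\nu_1=\mu_M\nu_N=1,\qquad\mu_1\nu_N=-1 .$$
It has no solution, whereas any three of its equations have one. Every proper subrectangle omits a corner, which completes the proof. ∎

## 5. Congruences with several flat connections

### 5.1. Discrete curved flats

A smooth congruence $\xi$, with values in $\Lambda^2\mathbb R^{4,1}\cong\mathfrak{so}(4,1)$, is a curved flat if its partial derivatives commute [9, 11]. We replace the derivatives by the diagonals of a face.

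**Definition 13.** An oriented circle congruence without touching neighbours is a *discrete curved flat* if, on every face,
$$[\xi_1-\xi_3,\ \xi_2-\xi_4]=0.\tag{5}$$

We compute in the Clifford algebra of $\mathbb R^{4,1}$, with $v^2=\langle v,v\rangle$. Recall that a product $ab$ of non-null vectors acts by conjugation as $\sigma_a\sigma_b$. Two even products of non-null vectors with the same action differ by a real factor.

We have $\xi_i^2=-1$ and $\xi_j\xi_i=-s_{ji}s_{ij}$. Summing over the oriented edges of a face, we obtain
$$[\xi_1-\xi_3,\xi_2-\xi_4]=\sum[\xi_i,\xi_j]=-2\sum s_{ij}\wedge s_{ji}.\tag{6}$$

**Theorem 14.** On a face of a regular oriented congruence without touching neighbours, the following are equivalent:

(a) both connections $\sigma$ and $\sigma'$ are flat;

(b) equation (5) holds;

(c) the elements $L_{ji}(\lambda)=\lambda+\xi_j\xi_i$ satisfy $L_{32}L_{21}=L_{34}L_{41}$ for all $\lambda\in\mathbb R$.

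In this case $c_{12}=c_{34}$ and $c_{23}=c_{41}$.

*Proof.* Put $Q=L_{32}L_{21}$ and $\tilde Q=L_{34}L_{41}$. Both are monic quadratic polynomials with constant term $-\xi_3\xi_1$. Hence
$$Q-\tilde Q=\lambda Z,\qquad Z=\xi_3(\xi_2-\xi_4)+(\xi_2-\xi_4)\xi_1 .$$
Each product of adjacent $\xi$'s is a scalar plus a bivector, so
$$Z=(c_{34}+c_{41}-c_{12}-c_{23})-\tfrac12[\xi_1-\xi_3,\xi_2-\xi_4].$$
Thus (c) implies (b).

If (b) holds, then $Z$ is a scalar. From $\xi_i^2=-1$ we get $\xi_3Z=Z\xi_1$. As $\xi_1\ne\xi_3$, it follows that $Z=0$, which is (c). The vanishing of the scalar part, for this labelling and for a cyclically shifted one, gives the last assertion of the theorem.

Next observe that
$$L_{ji}(1)=(s_{ij}-s_{ji})s_{ij},\qquad L_{ji}(-1)=-(s_{ij}+s_{ji})s_{ij}.$$
The inversion with mirror $s_{ij}$ fixes $\gamma_i$ and $k_{ij}$. Therefore
$$\begin{aligned}L_{ji}(1)&\ \text{ acts as }\sigma_{ij}\text{ on }\gamma_i\text{ and as }\sigma'_{ij}\text{ on }E_i,\\ L_{ji}(-1)&\ \text{ acts as }\sigma'_{ij}\text{ on }\gamma_i\text{ and as }\sigma_{ij}\text{ on }E_i.\end{aligned}\tag{7}$$
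So (c), evaluated at $\lambda=\pm1$, implies (a).

Finally, assume (a). By (7), $Q(\pm1)=m_\pm\tilde Q(\pm1)$ with real numbers $m_\pm$. Hence
$$Z=(m_+-1)\tilde Q(1)=(1-m_-)\tilde Q(-1).$$
If $Z\ne0$, then $\tilde Q(1)$ and $\tilde Q(-1)$ have the same action. By (7), this means $\sigma_{34}\sigma_{41}=\sigma'_{34}\sigma'_{41}$. We would then have two flat connections that differ exactly on two adjacent edges, contrary to Lemma 10(i). So $Z=0$, and (c) holds. ∎

### 5.2. The classification

A *net of inversions* is a map $G$ from a rectangle to $O(4,1)$ such that $G_jG_i^{-1}$ is an inversion on every edge. These maps are the frames of arbitrary flat connections of inversions (cf [3]).

Let $S$ be a union of ribbons. For a vertex $i=(x,y)$, let $\alpha(i)\in\mathbb Z^2$ count the ribbons of $S$, in each of the two directions, that separate $i$ from the origin. Put $\beta(i)=i-\alpha(i)$. Thus $\beta$ collapses the edges in $S$, and $\alpha$ collapses all other edges.

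The images of $\alpha$ and $\beta$ are rectangles, possibly without faces. On a rectangle without faces, condition (5) is void.

**Theorem 15.** A regular congruence $\Gamma$ has more than one flat connection if and only if
$$\Gamma_i=G_{\beta(i)}\big(\Delta_{\alpha(i)}\big)\tag{8}$$
for a non-empty union of ribbons $S$, a net of inversions $G$ and a discrete curved flat $\Delta$. More precisely, such a representation exists for a given $S$ if and only if $\Gamma$ has two flat connections that differ exactly on $S$.

*Proof.* By Theorem 11(ii), it suffices to prove the second statement.

Let $\sigma$ be a flat connection, with orientation $\xi$, that differs from another flat connection exactly on $S$. Define $\tau_{ij}=\mathrm{id}$ on $S$ and $\tau_{ij}=\sigma_{ij}$ elsewhere. Then $\tau$ has trivial holonomy. This is clear on faces with no edge or four edges in $S$, and on the remaining faces it is Lemma 10(ii).

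Hence $\tau_{ij}=G_jG_i^{-1}$ for some $G\colon\mathcal V\to O(4,1)$. This map is constant along the edges in $S$, so it descends under $\beta$ to a net of inversions. The map $G_i^{-1}\xi_i$ is constant along all other edges, so it descends under $\alpha$ to an oriented congruence $\Delta$. This gives (8).

Each edge of $\Delta$ is a Möbius image of an edge in $S$. Such an edge carries two inversions, so its circles do not touch. Each face of $\Delta$ is a Möbius image of a face with four edges in $S$, so it satisfies (5) by Theorem 14.

Conversely, assume (8). Orient $\Gamma$ first by the orientation of $\Delta$, and then by its reversal in a checkerboard pattern. Outside $S$, both orientations induce the inversions of $G$. On $S$ they induce different inversions. Both are flat:

- on a face with no edge in $S$, the holonomy telescopes;
- on a face with two edges in $S$, the other two edges carry the same inversion, and Lemma 10(iii) applies;
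- on a face with four edges in $S$, Theorem 14 applies. ∎

Lemma 10 and the last assertion of Theorem 14 also give a simple test for uniqueness.

**Corollary 16.** If two flat connections of a regular congruence differ on a ribbon, then the inversive distance $|c_{ij}|$ is constant along that ribbon. If no ribbon has this property, there is at most one flat connection.

**Remark 17.** Lemma 10 and Theorems 14 and 15 also hold for congruences of spheres of any codimension $q$ in $S^n$, defined on boxes in $\mathbb Z^d$. One assumes $\dim(E_i\cap E_j)=q-1$, replaces $k_{ij}$ by a unit $(q-1)$-vector of this intersection, and reads (5) as a Clifford commutator. With $L_{ji}=\lambda-\xi_j\xi_i^{-1}=\lambda-s_{ji}s_{ij}$, the proofs are the same up to the common sign $\xi_i^2=\pm1$.

### 5.3. Guichard nets as orthogonal surfaces

For vector-valued nets $g,h$ consider the symmetric bilinear expression
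$$A(g,h)=\tfrac14\sum(g_i\wedge h_j+h_i\wedge g_j)=\tfrac14\sum(g_i+g_j)\wedge dh ,$$
where $dh=h_j-h_i$ and the sums run over the oriented edges of a face. For edge-parallel nets this is the mixed area.

In [5], a principal net $\mathbf x$ in $\mathbb R^3$ with normal $\mathbf n$ is characterized as a Guichard net by the existence of an edge-parallel net $\check{\mathbf x}$ with
$$A(\mathbf x,\check{\mathbf x})+A(\mathbf n,\mathbf n)=0.\tag{9}$$
We allow edges of $\check{\mathbf x}$ to vanish.

**Theorem 18.** Let $f$ be an orthogonal Legendre map of a regular discrete curved flat. Suppose that $f$ is parallel for $\sigma$ or for $\sigma'$ and has distinct adjacent points. Then every Euclidean projection $(\mathbf x,\mathbf n)$ of $f$ satisfies the Guichard equation (9).

*Proof.* A checkerboard reversal preserves (5) and exchanges the two connections, so we may use $\sigma$. Choose parallel sections $p,\hat p,t$ of $\gamma$ such that $f=\operatorname{span}\{p,t+\mathfrak p\}$. Here $p,\hat p$ are null, $\langle p,\hat p\rangle=-1$, and $t$ is a unit vector orthogonal to both.

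An inversion is self-adjoint, so $\sum_m e_m\wedge\sigma_{ij}e^m=0$ for any pair of dual bases. For the basis $k_{ij},s_{ij},t_i,p_i,\hat p_i$ this reads
$$s_{ij}\wedge s_{ji}+t_i\wedge t_j-p_i\wedge\hat p_j-\hat p_i\wedge p_j=0 .$$
Summing over a face and using (6), we get
$$[\xi_1-\xi_3,\xi_2-\xi_4]=4\big(A(t,t)-2A(p,\hat p)\big).\tag{10}$$

Let the null vector $\mathfrak q$ represent the point at infinity. Let $X\in\mathbb Rp$ satisfy $\langle X,\mathfrak q\rangle=-1$, and write $t=T+Y$ with $T\perp\mathfrak q$ and $Y\in\mathbb RX$. Then $\mathbf x$ and $\mathbf n$ are the orthogonal projections of $X$ and $T$ to $\mathbb R^3$. By (5) and (10),
$$A(T,T)+A(Y,2t-Y)-2A(p,\hat p)=0 .$$

On an edge, $dt$ and $d\hat p$ are multiples of the mirror, which lies in $\operatorname{span}\{X_i,X_j\}$. Hence there are real numbers $m_{ij}=m_{ji}$ with
$$(Y_i+Y_j)\wedge d(2t-Y)-2(p_i+p_j)\wedge d\hat p=m_{ij}(X_i+X_j)\wedge dX .$$
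Therefore, on each face,
$$A(T,T)+\tfrac14\sum m_{ij}(X_i+X_j)\wedge dX=0.\tag{11}$$
Contracting (11) with $\mathfrak q$ gives $\sum m_{ij}\,dX=0$. So $d\check{\mathbf x}=m_{ij}\,d\mathbf x$ defines an edge-parallel net. Projecting (11) to $\Lambda^2\mathbb R^3$ gives (9). ∎

**Example 19.** Identity (10) holds for every flat orientation. For the normal congruence of a discrete flat front in hyperbolic space, [13, §4.2] provides a parallel frame in which $t$ is the constant sphere at infinity and $p,\hat p$ are Königs dual lifts of the two hyperbolic Gauss maps. Both terms on the right of (10) then vanish.

Thus, whenever this congruence is regular and has no touching neighbours, it is a discrete curved flat. Besides the parallel flat fronts, it then has a second family of orthogonal surfaces, whose connection differs from the first on every edge.

## References

[1] B. Aspvall, M. F. Plass and R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inform. Process. Lett.*, 8:121–123, 1979.

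[2] F. Backes. Les systèmes hypercycliques et les surfaces de Guichard. *Acad. Roy. Belg. Bull. Cl. Sci. (5)*, 54:219–231, 1968.

[3] A. I. Bobenko and U. Hertrich-Jeromin. Orthogonal nets and Clifford algebras. *Tôhoku Math. Publ.*, 20:7–22, 2001.

[4] A. I. Bobenko and Yu. B. Suris. On organizing principles of discrete differential geometry. Geometry of spheres. *Russ. Math. Surv.*, 62:1–43, 2007.

[5] F. E. Burstall, J. Cho, U. Hertrich-Jeromin, M. Pember and W. Rossman. Discrete Ω-nets and Guichard nets via discrete Koenigs nets. arXiv:2008.01447.

[6] J. L. Cieśliński. Discretization of multidimensional submanifolds associated with Spin-valued spectral problems. arXiv:nlin/0606010.

[7] J. L. Coolidge. *A treatise on the circle and the sphere*. Oxford University Press, 1916.

[8] A. Doliwa, M. Nieszporski and P. M. Santini. Geometric discretization of the Bianchi system. arXiv:nlin/0312005.

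[9] D. Ferus and F. Pedit. Curved flats in symmetric spaces. *Manuscripta Math.*, 91:445–454, 1996.

[10] U. Hertrich-Jeromin. On conformally flat hypersurfaces, curved flats and cyclic systems. *Manuscripta Math.*, 91:455–466, 1996.

[11] U. Hertrich-Jeromin. *Introduction to Möbius differential geometry*. Cambridge University Press, 2003.

[12] U. Hertrich-Jeromin, W. Rossman and G. Szewieczek. Discrete channel surfaces. *Math. Z.*, 294:747–767, 2020.

[13] U. Hertrich-Jeromin and G. Szewieczek. Discrete cyclic systems and circle congruences. arXiv:2104.13441.

[14] T. Hoffmann, A. O. Sageman-Furnas and J. Steinmeier. Skew parallelogram nets and universal factorization. arXiv:2401.08467.

[15] A. Ribaucour. Mémoire sur la théorie générale des surfaces courbes. *J. Math. Pures Appl.*, 1891, 5–108 and 219–270.

[16] H.-P. Schröcker. Contributions to four-position theory with relative rotations. arXiv:0911.5253.
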